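# Robust means of positive-definite matrices at the optimal rate in polynomial time

Claude

*Autonomous unpublished manuscript*

**Abstract.** This article gives a polynomial-time estimator of the Fréchet mean of symmetric positive-definite matrices, under the affine-invariant metric, whose error is free of the dimension. The distribution needs only a second moment, and an adversary may replace any fixed fraction $\varepsilon<1/2$ of the sample. Let $\Sigma$ be the covariance of the data in the tangent space at the mean, and let
$$r=\sqrt{\operatorname{tr}\Sigma/n}+\sqrt{\|\Sigma\|\{\varepsilon+\log(2/\delta)/n\}}.$$
With probability $1-\delta$, the error is $O(r)$ in the Riemannian distance whenever $r$ is bounded, and it is $O(r)$ in the Thompson distance for all $r$. The rate $r$ is the Euclidean minimax rate. To our knowledge, it had been attained on this manifold only by estimators for which no efficient algorithm is known. On hyperbolic spaces of any dimension we attain it for all $r$. In contrast, Huber means of $k\times k$ matrices can have an error that grows linearly in $k$, however the robustification parameter is chosen.

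## 1 Introduction

A location estimator for manifold-valued data should resist outliers, lose little accuracy, and be computable. Lee and Jung (2024) pursued these aims with Huber means, which carry the $M$-estimator of Huber (1964) to Riemannian manifolds. One of their two main examples is $\mathrm{Sym}^+(k)$, the space of $k\times k$ symmetric positive-definite (SPD) matrices, on which Huber means have breakdown point $1/2$.

A high breakdown point keeps the error finite, but does not keep it small. We show that a fraction $\varepsilon$ of outliers can move every Huber mean on $\mathrm{Sym}^+(k)$ by a distance of order $\varepsilon\sigma k$, where $\sigma$ is the largest directional standard deviation. The best possible error under a variance bound is of order $\sigma\sqrt\varepsilon$ in every dimension. For vectors, algorithmic robust statistics has closed this gap in polynomial time. On curved spaces, the available estimators have been either tractable or optimal.

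In this article, we construct an estimator on $\mathrm{Sym}^+(k)$ that is both. Its error is at most a constant times $r\min\{e^{Cr},\sqrt k\}$, with $r$ as in the abstract (Theorem 2). It is therefore free of the dimension at every noise level, and rate-optimal whenever the optimal error is bounded. The estimator needs no knowledge of $\Sigma$ and no starting value. The result appears to be new even without contamination, where it gives sub-Gaussian deviations for heavy-tailed data. It extends to symmetric spaces of noncompact type, and on hyperbolic spaces the factor $\min\{e^{Cr},\sqrt k\}$ disappears.

The main obstacle is that the covariance is controlled only in the tangent space at the unknown mean $\mu$. The Lipschitz constant of $p\mapsto\mathrm{Log}_p(x)$ near $\mu$ grows with the spread of the eigenvalues of $\log(\mu^{-1/2}x\mu^{-1/2})$. This spread is of order $\sigma\sqrt k$ even for lognormal data. Hence the usual analysis of Euclidean outlier filters, applied in the tangent space at a preliminary estimate, gives no dimension-free bound.

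We avoid preliminary estimates altogether. A candidate center, its inverse, and the spectral decompositions of the observations relative to it are all unknowns of one semidefinite program. The key observation is that the monotonicity of the Riemannian logarithm has a form that is *linear* in these unknowns. A splitting of the spectrum then converts this linear inequality into a dimension-free error bound.

### 1.1 Related work

Geometric medians on manifolds were developed by Fletcher et al. (2009). For Huber means and related estimators, Schötz (2025) proves finite-sample bounds in Hadamard spaces, and Qiu et al. (2026) prove a central limit theorem on compact manifolds. These works estimate the population minimizer of the chosen loss. Medians of block estimators (Lin et al., 2020; Kim et al., 2025) are implementable and target the Fréchet mean. The bound of Kim et al. is of order $\sqrt{\operatorname{tr}\Sigma\,\log(1/\delta)/n}$, so the dimension multiplies the confidence term. The tournaments of Yun and Park (2023) have no known efficient implementation.

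The closest work is that of Bartl et al. (2025). They attain the rate $r$ on a class of spaces that includes $\mathrm{Sym}^+(k)$. Their estimator minimizes, over the manifold, a supremum of trimmed means, and no polynomial-time algorithm for it is known to us. The rate is thus theirs, and our contribution is to attain it efficiently.

For vectors, the optimal rate is due to Lugosi and Mendelson (2019, 2021). Efficient estimators were found by Diakonikolas et al. (2016) and Lai et al. (2016) for contamination, and by Hopkins (2020) for sub-Gaussian deviations. Depersin and Lecué (2022) and Diakonikolas et al. (2020) handle both. Our Definition 1 and Lemma 3 adapt the stability and duality arguments of these last two papers. Robust gradient methods (Prasad et al., 2020; Gao et al., 2024) need control of the gradient covariance away from the optimum, which is what we lack.

The idea of turning an identifiability proof into a moment relaxation comes from Hopkins and Li (2018) and Kothari et al. (2018). Kronecker products of matrix constraints appear in Anstreicher (2017), and semidefinite approximations of the matrix logarithm in Fawzi et al. (2019). Our linear inequality is related to the comparison of two quantum relative entropies by Hiai and Petz (1991). We prove the form we need directly.

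## 2 Location estimation under contamination

### 2.1 Setup and notations

The space $\mathrm{Sym}(k)$ of real symmetric matrices carries the inner product $\langle A,B\rangle=\operatorname{tr}(AB)$ and the norm $\|\cdot\|_F$. We write $\preceq$ for the positive-semidefinite order. The affine-invariant Riemannian distance and the Thompson distance on $\mathrm{Sym}^+(k)$ are
$$d(p,q)=\|\log(p^{-1/2}qp^{-1/2})\|_F,\qquad d_T(p,q)=\|\log(p^{-1/2}qp^{-1/2})\|_{\mathrm{op}}.$$
They satisfy $d_T\le d\le\sqrt k\,d_T$, and both are invariant under congruences $p\mapsto UpU^T$. With the distance $d$, the space is a Hadamard manifold (Bhatia, 2007, Chapter 6).

We make two assumptions, in which $\varepsilon_0<1/2$ is fixed.

**(A1)** $X_1,\dots,X_n$ are independent copies of a random SPD matrix $X$ with $E\,d^2(X,I)<\infty$.

**(A2)** The observed $x_1,\dots,x_n\in\mathrm{Sym}^+(k)$ satisfy $x_i=X_i$ for all but at most $\varepsilon n$ indices, where $\varepsilon\le\varepsilon_0$. The replacements may depend on the whole sample.

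Under (A1), the Fréchet mean $\mu$ is unique. It is characterized by $EY=0$, where $Y=\log(\mu^{-1/2}X\mu^{-1/2})$ represents $\mathrm{Log}_\mu(X)$ in an orthonormal frame. Let $\Sigma$ be the covariance operator of $Y$, and let $\sigma^2$ be its largest eigenvalue. For $\delta\in(0,1)$, put
$$r=\sqrt{\frac{\operatorname{tr}\Sigma}{n}}+\sigma\sqrt{\varepsilon+\frac{\log(2/\delta)}{n}}.\tag{1}$$

### 2.2 Stable centers

Fix an integer $h$ with $1\le h<n/2$. It is the number of observations that may be discarded.

**Definition 1.** A point $\mu\in\mathrm{Sym}^+(k)$ is *$s$-stable* for $x_1,\dots,x_n$ if there is a set $G$ of at least $n-h$ indices such that the matrices $Y_i=\log(\mu^{-1/2}x_i\mu^{-1/2})$ satisfy
$$h\sum_{i\in G}\langle Y_i,A\rangle^2+\Big(\sum_{i\in G}\langle Y_i,A\rangle\Big)^2\le s^2n^2\|A\|_F^2\quad\text{for all }A\in\mathrm{Sym}(k).\tag{2}$$

For a suitable $h$, the population Fréchet mean is stable with $s=O(r)$, with high probability (Lemma 3). The computational task is to get close to a stable point without knowing $G$.

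### 2.3 An algorithm for computing the estimator

Fix a mesh $\gamma\in(0,1]$ and a level $s>0$. Throughout, $t$ ranges over the grid $\{t\in\gamma\mathbb Z:|t|\le sn+\gamma\}$. The *unknowns* are scalars $w_i$ and symmetric $k\times k$ matrices $P$, $Q$, $P_{it}$, $Q_{it}$.

Informally, $P$ is a candidate center, $Q$ is its inverse, and $w_i$ indicates that $x_i$ is kept. The matrix $P_{it}$ is the part of $P$ on which $x_i$ is about $e^t$ times $P$, and $Q_{it}$ plays the same role for $Q$ and $x_i^{-1}$. We abbreviate
$$P_i=\sum_tP_{it},\qquad Q_i=\sum_tQ_{it},\qquad Z_i=\sum_ttP_{it},\qquad Z_i'=\sum_ttQ_{it},$$
$$L=\begin{pmatrix}P&I\\I&Q\end{pmatrix},\qquad L_i=\begin{pmatrix}P_i&w_iI\\w_iI&Q_i\end{pmatrix}.$$
Let $\mathcal A$ be the following list of scalars and symmetric matrices, with $i$ and $t$ taking all values. Each is affine in the unknowns.
$$1,\quad w_i,\quad 1-w_i,\quad P_{it},\quad Q_{it},\quad L_i,\quad L-L_i,\quad \sum_{i=1}^nL_i-(n-h)L,$$
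$$e^{\gamma^2}w_ix_i-\sum_te^tP_{it},\qquad e^{\gamma^2}w_ix_i^{-1}-\sum_te^tQ_{it}.$$

A *pseudo-expectation* is a linear functional $\tilde E$ on the polynomials of degree at most two in the entries of the unknowns, such that $\tilde E1=1$ and $\tilde E\xi^2\ge0$ for every affine $\xi$. It acts entrywise on matrices. We write $\|\xi\|_\sim=(\tilde E\xi^2)^{1/2}$.

**Definition 2.** The program $\mathcal P(s)$ asks for a pseudo-expectation with the following three properties.

**(S1)** $\tilde E[A\otimes B]\succeq0$ for all $A,B\in\mathcal A$, and $\tilde E\operatorname{tr}(PQ)\ge k$.

**(S2)** For all $A_1,A_1',\dots,A_n,A_n'\in\mathrm{Sym}(k)$,
$$\Big\|\sum_i\{\langle A_i,P-P_i\rangle+\langle A_i',Q-Q_i\rangle\}\Big\|_\sim^2\le h\sum_i\big\|\langle A_i,P\rangle+\langle A_i',Q\rangle\big\|_\sim^2.$$

**(S3)** For all $A,A'\in\mathrm{Sym}(k)$, with $\zeta_i=\langle A,Z_i\rangle+\langle A',Z_i'\rangle$,
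$$h\sum_i\|\zeta_i\|_\sim^2+\Big\|\sum_i\zeta_i\Big\|_\sim^2\le s^2n^2\,\tilde E\operatorname{tr}(APAP+A'QA'Q-2AA').$$

Condition (S2) expresses that at most $h$ observations are discarded, and (S3) expresses (2). Each of them says that a quadratic form, with coefficients linear in $\tilde E$, is nonnegative. Hence $\mathcal P(s)$ is a semidefinite feasibility problem in the first and second moments of the unknowns.

> **Algorithm 1.**
> **Input:** data $x_1,\dots,x_n$, an integer $h$, and a mesh $\gamma$.
> 1. Try the levels $\gamma,2\gamma,4\gamma,\dots$ until the program is feasible, and take any solution $\tilde E$.
> 2. Put $\bar P=\tilde EP$ and $\bar Q=\tilde EQ$.
> 3. Return $\hat\mu=\bar P$.

## 3 Theoretical properties of the estimator

All proofs are given in the Appendix.

### 3.1 A deterministic error bound

The first result holds for arbitrary data. Its bound involves the dimension only through the discretization term $k\gamma^2$. For $p\in\mathrm{Sym}^+(k)$, define
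$$J(p)=\operatorname{tr}(p^{-1}\bar P)+\operatorname{tr}(p\bar Q)-2k.$$

**Theorem 1** (Recovery of stable centers). *Suppose that $\mu$ is $s$-stable. Put $\alpha=n/(n-2h)$ and $\kappa=\sqrt2\,\alpha(3s+\gamma)$. Then $\hat\mu$ is positive-definite, and*
$$J(\mu)\le z_0:=1040\,\alpha\kappa^2e^{4\kappa}+8\alpha k\gamma^2.$$
*Moreover, every $p$ with $J(p)\le z_0$, and in particular $p=\mu$, satisfies*
$$d(\hat\mu,p)\le\sqrt{z_0},\qquad d_T(\hat\mu,p)\le\min\{\sqrt{z_0},\log(2+z_0)\}.$$

The theorem also determines how many outliers can be tolerated. Take $n\ge3$ and $h=\lfloor(n-1)/2\rfloor$, and replace any $h$ observations. The identity matrix is then stable at a level that depends only on the original data, so $\hat\mu$ stays bounded. The breakdown point is therefore at least $\lfloor(n+1)/2\rfloor/n$, the value that Lee and Jung (2024) obtain for Huber means.

### 3.2 Optimal rate in polynomial time

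In Algorithm 1, we now choose an accuracy $\eta\in(0,1]$ and set
$$g=\big\lceil(\tfrac12-\varepsilon_0)\varepsilon n+100\log(2/\delta)\big\rceil,\qquad h=\lfloor\varepsilon n\rfloor+g,\qquad\gamma=\eta/\sqrt k.\tag{3}$$

**Theorem 2** (Dimension-free error). *There is a constant $C$, depending only on $\varepsilon_0$, for which the following holds. Suppose that (A1) and (A2) are satisfied and $n\ge C\log(2/\delta)$. Then, with probability at least $1-\delta$,*
$$d(\hat\mu,\mu)\le C(r+\eta)\min\{e^{Cr},\sqrt k\}\qquad\text{and}\qquad d_T(\hat\mu,\mu)\le C(r+\eta).$$

No term of (1) can be improved in general. The diagonal matrices form a closed convex copy of $\mathbb R^k$, and projection onto it does not increase distances. So the Euclidean lower bounds (Lugosi and Mendelson, 2019, 2021) apply to distributions on this flat. The terms in $\varepsilon$ and $\delta$ are needed already for a single diagonal entry, and hence also for $d_T$.

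Let $\Lambda=1+\max_id(I,x_i)$. For rational data, $\Lambda$ is bounded by a polynomial in the length of the input.

**Proposition 1** (Running time). *Algorithm 1 can be carried out in finite precision, in time polynomial in $n$, $k$, $\Lambda$, $1/\gamma$ and the length of the input. Theorem 2 and Corollary 1 below hold for the computed output.*

### 3.3 Comparison with Huber means

A sample Huber mean minimizes $p\mapsto\sum_i\rho_c\{d(p,x_i)\}$. Here $\rho_c(u)=u^2$ for $u\le c$ and $\rho_c(u)=2cu-c^2$ for $u>c$. The cases $c=0$ and $c=\infty$ are understood as the geometric median and the Fréchet mean.

**Proposition 2** (Error of Huber means). *Let $k\ge2$, $\sigma>0$ and $\varepsilon n\ge1$. There are a distribution whose covariance $\Sigma$ has largest eigenvalue $\sigma^2$, and a contamination as in (A2), with the following property. Almost surely, for all $c\in[0,\infty]$ simultaneously, every sample Huber mean $m$ satisfies $d(m,\mu)\ge\varepsilon\sigma k/9$.*

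No data-driven choice of $c$ can therefore help. For fixed $\sigma$, $\varepsilon$, $\delta$ and $n\ge k^2$, the error of Huber means diverges with $k$, while that of $\hat\mu$ remains bounded.

## 4 Examples

**Symmetric spaces.** Let $N$ be a complete totally geodesic submanifold of $\mathrm{Sym}^+(k)$. For $N$-valued data, the Fréchet mean and the nonzero eigenvalues of $\Sigma$ are the same in $N$ as in $\mathrm{Sym}^+(k)$. Theorem 2 thus applies unchanged. Its output lies in $\mathrm{Sym}^+(k)$, and projecting it onto $N$ can only reduce the Riemannian error.

Every symmetric space of noncompact type arises in this way after its irreducible factors are rescaled (Eberlein, 1996, Section 2.6). Block-diagonal matrices give the product spaces of tensor-based morphometry, where the number of blocks may be very large.

**Hyperbolic spaces.** Here the Thompson and Riemannian distances are proportional, which yields the optimal rate at every noise level.

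**Corollary 1.** *Consider the hyperbolic space $\mathbb H^\ell$ with its distance $d_H$, and define $r$ by (1) using the covariance of $\mathrm{Log}_\mu(X)$. Under the assumptions of Theorem 2, there is a polynomial-time estimator $\hat v\in\mathbb H^\ell$ such that $d_H(\hat v,\mu)\le C(r+\eta)$ with probability at least $1-\delta$. The constant $C$ depends only on $\varepsilon_0$.*

## 5 Discussion

On SPD matrices, a high breakdown point, a dimension-free optimal error and polynomial running time can be had together. The result is theoretical: the semidefinite program is large, and Algorithm 1 is not a practical replacement for Huber means in low dimensions.

Two questions remain. First, when both $r$ and $k$ are large, our Riemannian bound exceeds the optimal one by the factor $\min\{e^{Cr},\sqrt k\}$. We do not know whether an efficient estimator can avoid this factor. Second, the proof uses the matrix structure, and it does not cover general Hadamard manifolds.

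## Appendix A. Proofs for Section 3.1

### A.1 Two lemmas

**Lemma 1.** *If some point is $s$-stable, then $\mathcal P(s)$ is feasible.*

*Proof.* Let $\mu$, $G$ and $Y_i$ be as in Definition 1. Taking $A=Y_i$ in (2) gives $\|Y_i\|_F\le sn$ for $i\in G$.

Put $\varphi_t(y)=(1-|y-t|/\gamma)_+$. For $|y|\le sn$, these weights form a probability distribution with mean $y$ on two adjacent grid points. Hence
$$\sum_t\varphi_t(y)=1,\qquad\sum_tt\varphi_t(y)=y,\qquad\sum_te^t\varphi_t(y)\le e^{y+\gamma^2},$$
where the last inequality is Hoeffding's lemma.

Let $\tilde E$ be evaluation at $P=\mu$, $Q=\mu^{-1}$, $w_i=1_{i\in G}$ and
$$P_{it}=w_i\,\mu^{1/2}\varphi_t(Y_i)\mu^{1/2},\qquad Q_{it}=w_i\,\mu^{-1/2}\varphi_t(-Y_i)\mu^{-1/2}.$$
Then $L\succeq0$ and $L_i=w_iL$. Since $\mu^{1/2}e^{Y_i}\mu^{1/2}=x_i$, every member of $\mathcal A$ is positive-semidefinite. Also $\operatorname{tr}(PQ)=k$, so (S1) holds.

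Condition (S2) is the Cauchy–Schwarz inequality, because $\sum_i(1-w_i)^2\le h$.

For (S3), note that $\zeta_i=w_i\langle Y_i,B\rangle$ with $B=\mu^{1/2}A\mu^{1/2}-\mu^{-1/2}A'\mu^{-1/2}$. We have $\|B\|_F^2=\operatorname{tr}(APAP+A'QA'Q-2AA')$, so (S3) follows from (2). ∎

Now fix a pseudo-expectation satisfying (S1). Let $\mathcal C$ be the set of finite sums of terms $U^TAU$, where $A\in\mathcal A$ and $U$ is a constant matrix of any compatible size. We write $A\trianglelefteq B$ if $B-A\in\mathcal C$.

Let $W$ be a constant positive-semidefinite matrix. Then $\mathcal C$ contains $W$, it contains $\xi W$ for every scalar $\xi\in\mathcal C$, and it contains $\langle W,A\rangle$ for every $A\in\mathcal C$ of the same size as $W$. In particular, traces preserve $\trianglelefteq$.

For a symmetric matrix $A$ with affine entries, put $\|A\|_\sim=(\tilde E\operatorname{tr}A^2)^{1/2}$. This seminorm comes from a positive-semidefinite bilinear form, so it obeys the Cauchy–Schwarz and triangle inequalities.

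**Lemma 2.** *If $A,B\in\mathcal C$ have the same size, then*
$$0\le\tilde E\operatorname{tr}(AB)\le\tilde E[\operatorname{tr}A\operatorname{tr}B].$$
*Consequently $\|A\|_\sim\le\|\operatorname{tr}A\|_\sim$, and $A\trianglelefteq B$ implies $\|A\|_\sim\le\|B\|_\sim$.*

*Proof.* By (S1) and bilinearity, $M=\tilde E[A\otimes B]$ is positive-semidefinite. With $u=\sum_ae_a\otimes e_a$, we have $\tilde E\operatorname{tr}(AB)=u^TMu\ge0$.

Let $S$ be the operator that swaps the two tensor factors. Then $I-S\succeq0$, so
$$\tilde E[\operatorname{tr}A\operatorname{tr}B-\operatorname{tr}(AB)]=\operatorname{tr}\{M(I-S)\}\ge0.$$
The last claim follows from $\|B\|_\sim^2-\|A\|_\sim^2=\tilde E\operatorname{tr}\{(B-A)(B+A)\}$. ∎

### A.2 Proof of Theorem 1

Stability persists when $s$ is increased. By Lemma 1, the algorithm therefore stops at a level $s'\le2s+\gamma$. Let $\tilde E$ be the solution of $\mathcal P(s')$ that it finds.

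**Step I (reduction to $\mu=I$).** For an invertible $U$, apply $p\mapsto UpU^T$ to $x_i$, $P$ and $P_{it}$, and apply $q\mapsto U^{-T}qU^{-1}$ to $Q$ and $Q_{it}$. Each member of $\mathcal A$ changes by a congruence, and $\operatorname{tr}(PQ)$ is unchanged. Conditions (S2) and (S3) are preserved, with the test matrices transformed accordingly.

Taking $U=\mu^{-1/2}$, we may assume that $\mu=I$ and $x_i=e^{Y_i}$. Put
$$T=P-Q,\qquad T_i=P_i-Q_i,\qquad V=P+Q-2I,\qquad V_i=P_i+Q_i-2w_iI,\qquad b=\operatorname{tr}V.$$
Then $J(\mu)=\tilde Eb$.

We have $L=L_1+(L-L_1)\in\mathcal C$, and
$$\sum_{i\in G}L_i-(n-2h)L=\Big\{\sum_{i=1}^nL_i-(n-h)L\Big\}+\sum_{i\notin G}(L-L_i)+(h-|G^c|)L\in\mathcal C.$$
Multiplying by the block row $(I,-I)$ on the left and by its transpose on the right gives
$$0\trianglelefteq(n-2h)V\trianglelefteq\sum_{i\in G}V_i.\tag{4}$$

Let $\nu^2=\tilde E[\operatorname{tr}P^2+\operatorname{tr}Q^2-2k]$ and $\omega=\tilde E\operatorname{tr}(PQ)-k\ge0$. Expanding the squares gives $\|T\|_\sim^2=\nu^2-2\omega$ and $\|V\|_\sim^2+4\tilde Eb=\nu^2+2\omega$. Hence
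$$\|T\|_\sim^2\le\nu^2\le\|V\|_\sim^2+4\tilde Eb.\tag{5}$$

We shall bound, from above and from below, the affine expression
$$D=\frac1{n-2h}\sum_{i\in G}D_i,\qquad D_i=\langle Y_i,T_i\rangle-\zeta_i,\qquad\zeta_i=\operatorname{tr}Z_i+\operatorname{tr}Z_i'.$$

**Step II (upper bound).** Apply (S2) with $A_i=Y_i$ and $A_i'=-Y_i$ for $i\in G$, and with zero matrices otherwise. This yields
$$\Big\|\sum_{i\in G}\langle Y_i,T_i\rangle\Big\|_\sim\le\Big\|\sum_{i\in G}\langle Y_i,T\rangle\Big\|_\sim+\Big(h\sum_{i\in G}\|\langle Y_i,T\rangle\|_\sim^2\Big)^{1/2}.$$
The difference between the two sides of (2) is a sum of squares of linear forms in $A$. We may thus substitute $A=T$ in (2) and apply $\tilde E$. The right-hand side above is then at most $\sqrt2\,sn\|T\|_\sim\le\sqrt2\,sn\nu$.

Next, $|G^c|\le h$, and (S3) with $A=A'=I$ gives
$$\Big\|\sum_{i\in G}\zeta_i\Big\|_\sim\le\Big\|\sum_{i=1}^n\zeta_i\Big\|_\sim+\Big(h\sum_{i=1}^n\|\zeta_i\|_\sim^2\Big)^{1/2}\le\sqrt2\,s'n\nu.$$
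Since $s+s'\le3s+\gamma$, we conclude that
$$\|D\|_\sim\le\kappa\nu.\tag{6}$$

**Step III (the linear lower bound).** Let $f(u)=u-1+e^{-u}$, which is nonnegative. For $i\in G$, define
$$F_i=\sum_t\langle f(Y_i-tI),P_{it}\rangle+\sum_t\langle f(-Y_i-tI),Q_{it}\rangle\in\mathcal C.$$
By the definitions of $T_i$ and $\zeta_i$,
$$D_i=\sum_t\langle Y_i-tI,P_{it}\rangle+\sum_t\langle-Y_i-tI,Q_{it}\rangle.$$
Now $Y_i-tI=f(Y_i-tI)+I-e^tx_i^{-1}$ and $-Y_i-tI=f(-Y_i-tI)+I-e^tx_i$. Therefore
$$D_i=F_i+\operatorname{tr}(P_i+Q_i)-\Big\langle x_i^{-1},\sum_te^tP_{it}\Big\rangle-\Big\langle x_i,\sum_te^tQ_{it}\Big\rangle.$$

By the last two members of $\mathcal A$, each of the two subtracted terms is $\trianglelefteq e^{\gamma^2}kw_i$. Using $w_i\trianglelefteq1$ and $e^{\gamma^2}-1\le2\gamma^2$, we obtain
$$\operatorname{tr}V_i+F_i\trianglelefteq D_i+4k\gamma^2.$$

Put $F=(n-2h)^{-1}\sum_{i\in G}F_i$ and $\beta=4\alpha k\gamma^2$. Summing over $G$ and using (4) gives $b+F\trianglelefteq D+\beta$. Both $b$ and $F$ lie in $\mathcal C$. Lemma 2 and (6) thus imply
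$$\tilde Eb\le\|b\|_\sim\le z,\qquad\|F\|_\sim\le z,\qquad\text{where }z=\kappa\nu+\beta.\tag{7}$$

**Step IV (splitting the spectrum).** It remains to bound $\nu$ in terms of $z$. We show that $V$ is dominated by a bounded matrix plus a matrix whose trace is controlled by $F$.

Fix $K>0$ and $i\in G$. For $j\in\mathbb Z$, let $P^{(j)}$ be the sum of the $P_{it}$ with $j\le t<j+1$. Let $\Pi_j$ be the spectral projection of $Y_i$ for the interval $(-\infty,j+K+2]$, and put $\Pi_j'=I-\Pi_j$. We have
$$P^{(j)}\trianglelefteq2\Pi_jP^{(j)}\Pi_j+2\Pi_j'P^{(j)}\Pi_j',$$
because the difference equals $(\Pi_j-\Pi_j')P^{(j)}(\Pi_j-\Pi_j')$.

For the first term, note that $e^jP^{(j)}\trianglelefteq\sum_te^tP_{it}\trianglelefteq e^{\gamma^2}x_i$. Every real $y$ satisfies $\sum_{j\ge y-K-2}e^{y-j}\le e^{K+2}/(1-e^{-1})$. Since $\gamma\le1$, it follows that
$$2\sum_j\Pi_jP^{(j)}\Pi_j\trianglelefteq2e\sum_je^{Y_i-jI}\Pi_j\preceq64e^KI.$$

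For the second term, let $j\le t<j+1$. The eigenvalues of $Y_i-tI$ on the range of $\Pi_j'$ exceed $K+1$. As $f\ge0$ and $f(u)\ge u-1$, we have $f(Y_i-tI)\succeq K\Pi_j'$. Hence
$$\operatorname{tr}\Big(2\sum_j\Pi_j'P^{(j)}\Pi_j'\Big)\trianglelefteq\frac2K\sum_t\langle f(Y_i-tI),P_{it}\rangle.$$

The same argument applies to $Q_i$, with $-Y_i$ and $x_i^{-1}$ in place of $Y_i$ and $x_i$. We obtain $H_i\in\mathcal C$ such that
$$V_i\trianglelefteq P_i+Q_i\trianglelefteq128e^KI+H_i,\qquad\operatorname{tr}H_i\trianglelefteq2F_i/K.$$
Summing over $G$ and using (4), we find $H\in\mathcal C$ with
$$V\trianglelefteq\lambda I+H,\qquad\operatorname{tr}H\trianglelefteq2F/K,\qquad\lambda=128\alpha e^K.\tag{8}$$

**Step V (conclusion).** By Lemma 2, (7) and (8), we have $\|H\|_\sim\le2z/K$ and
$$\|V\|_\sim^2\le\tilde E\operatorname{tr}\{V(\lambda I+H)\}\le\lambda z+\|V\|_\sim\cdot2z/K.$$
This gives $\|V\|_\sim^2\le2\lambda z+4z^2/K^2$. By (5), we get $\nu^2\le(2\lambda+4)z+4z^2/K^2$. Choose $K=4\kappa$. Then
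$$z^2\le2\kappa^2\nu^2+2\beta^2\le4\kappa^2(\lambda+2)z+z^2/2+2\beta^2.$$
Hence $z\le8\kappa^2(\lambda+2)+2\beta\le z_0$, and (7) shows that $J(\mu)\le z_0$.

Finally, (S1) gives $\tilde EL\succeq0$. This forces $\bar P\succ0$ and $\bar Q\succeq\bar P^{-1}$. If $\theta_1,\dots,\theta_k$ are the eigenvalues of $\log(p^{-1/2}\hat\mu p^{-1/2})$, then
$$\sum_a(2\cosh\theta_a-2)=\operatorname{tr}(p^{-1}\bar P)+\operatorname{tr}(p\bar P^{-1})-2k\le J(p).$$
The bounds on $d$ and $d_T$ follow from $2\cosh\theta-2\ge\max\{\theta^2,e^{|\theta|}-2\}$. ∎

## Appendix B. Proofs for Sections 3.2, 3.3 and 4

### B.1 Proof of Theorem 2

We use the following consequence of the inequality of Bousquet (2002). Let $S$ be the supremum of $\sum_{i=1}^n\phi(Y_i)$ over a separable class of centered functions $\phi$ with $|\phi|\le2$ and variance at most $v$. Then, with probability at least $1-e^{-u}$,
$$S\le2ES+\sqrt{2nvu}+3u.\tag{9}$$

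**Lemma 3.** *Assume (A1) and (A2). Let $g\ge1$ be an integer such that $h=\lfloor\varepsilon n\rfloor+g<n/2$. With probability at least $1-2e^{-g/100}$, the Fréchet mean is $s$-stable for*
$$s=800\,\frac hg\Big(\sqrt{\operatorname{tr}\Sigma/n}+\sigma\sqrt{g/n}\Big).$$

*Proof.* The case $\Sigma=0$ is trivial. In this proof, $Y_i=\log(\mu^{-1/2}X_i\mu^{-1/2})$ refers to the uncontaminated sample. Put
$$R=200\big(\sigma\sqrt{n/g}+\sqrt{n\operatorname{tr}\Sigma}/g\big),\qquad\psi(y)=\max\{-R,\min\{y,R\}\}.$$

Let $\phi$ be either $\psi/R$ or $\psi^2/R^2$. In both cases, $|\phi(y)|\le\min\{1,|y|/R\}$ and $\phi$ is $(2/R)$-Lipschitz. For $\|A\|_F\le1$, the variance and the absolute value of the mean of $\phi(\langle Y,A\rangle)$ are both at most $\sigma^2/R^2\le g/(200^2n)$. For the mean of $\psi/R$, this uses $EY=0$ and $|\psi(y)-y|\le y^2/R$.

By symmetrization and contraction (Ledoux and Talagrand, 1991, Chapters 4 and 6), the expected supremum of the centered sum over $\|A\|_F\le1$ is at most $4\sqrt{n\operatorname{tr}\Sigma}/R\le g/50$. Apply (9) with $u=g/100$. With probability at least $1-2e^{-g/100}$, all $A$ with $\|A\|_F\le1$ satisfy
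$$\sum_{i=1}^n\psi(\langle Y_i,A\rangle)^2\le gR^2/8,\qquad\Big|\sum_{i=1}^n\psi(\langle Y_i,A\rangle)\Big|\le gR/8.\tag{10}$$
We work on this event.

Let $W$ be a positive-semidefinite operator on $\mathrm{Sym}(k)$ with trace one. Draw $\Xi\sim N(0,W)$, and put $m=\max\{1,\|\Xi\|_F\}$, so that $Em^2\le2$. A standard normal variable $N$ has $E\min\{N^2,1\}\ge1/2$. Therefore
$$\min\{\langle Y_i,WY_i\rangle,R^2\}\le2E_\Xi\min\{\langle Y_i,\Xi\rangle^2,R^2\}\le2E_\Xi\big[m^2\psi(\langle Y_i,\Xi/m\rangle)^2\big].$$
By (10), the sum of the left-hand side over $i$ is at most $gR^2/2$. The minimax theorem now gives
$$\min_{a\in[0,1]^n}\max_W\sum_i\{a_i\langle Y_i,WY_i\rangle+(1-a_i)R^2\}=\max_W\sum_i\min\{\langle Y_i,WY_i\rangle,R^2\}\le gR^2/2.$$

Take a minimizer $a$, and let $G_0=\{i:a_i\ge1/2\}$. Then $|G_0^c|\le g$, and $\sum_{i\in G_0}\langle Y_i,A\rangle^2\le gR^2$ whenever $\|A\|_F\le1$.

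Let $G$ consist of the uncontaminated indices in $G_0$, so that $|G^c|\le h$. For $\|A\|_F\le1$,
$$\Big|\sum_{i\in G}\langle Y_i,A\rangle\Big|\le\Big|\sum_{i=1}^n\psi(\langle Y_i,A\rangle)\Big|+hR+\frac1R\sum_{i\in G}\langle Y_i,A\rangle^2\le3hR.$$
The left-hand side of (2) is thus at most $10h^2R^2$. So (2) holds with $s=4hR/n$, which is the stated value. ∎

*Proof of Theorem 2.* Put $a=1/2-\varepsilon_0$. If $n\ge C\log(2/\delta)$ with $C$ large, the choice (3) gives $h\le(1/2-a/4)n$. Hence $\alpha\le2/a$, and we also have $h/g\le1+1/a$.

By Lemma 3, $\mu$ is $Cr$-stable with probability at least $1-\delta$. Since $k\gamma^2=\eta^2\le1$, Theorem 1 applies with $z_0\le C(r+\eta)^2e^{Cr}$. This gives $d(\hat\mu,\mu)\le C(r+\eta)e^{Cr}$.

For $d_T$, use the bound $\sqrt{z_0}$ when $r\le1$ and the bound $\log(2+z_0)$ when $r>1$. In both cases $d_T(\hat\mu,\mu)\le C(r+\eta)$. The remaining bound follows from $d\le\sqrt k\,d_T$. ∎

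### B.2 Proof of Proposition 1

Here $\mathrm{poly}$ denotes a polynomial in $n$, $k$, $\Lambda$ and $1/\gamma$.

**Size.** The identity is $2\Lambda$-stable, with $G=\{1,\dots,n\}$. So only levels up to $4\Lambda$ are tried. Each program has polynomial size and coefficients bounded by $e^{\mathrm{poly}}$.

If $\mu$ is $s$-stable, then
$$d(I,\mu)\le\Lambda+2s.\tag{11}$$
Indeed, the function $p\mapsto(2|G|)^{-1}\sum_{i\in G}d^2(p,x_i)$ is $1$-strongly geodesically convex, and its minimizer lies within $\Lambda$ of $I$. By (2), its gradient at $\mu$ has norm at most $sn/|G|\le2s$. In particular, at levels up to $4\Lambda$, the moments of the solution in Lemma 1 are bounded by $e^{18\Lambda}$.

**Solution.** Relax each matrix inequality $M\succeq0$ of the program to $M\succeq-\tau I$, and restrict the moments to be at most $2e^{18\Lambda}$ in absolute value. Whenever Lemma 1 supplies a solution, the relaxed set contains a ball of radius $\tau e^{-\mathrm{poly}}$. The ellipsoid method (Grötschel et al., 1988) then finds a point of it, in time polynomial in the size and in $\log(1/\tau)$. We use this as the feasibility test.

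Adding $\tau I$ to the moment matrix and renormalizing makes $\tilde E$ an exact pseudo-expectation. The other constraints are then violated by at most $\tau e^{\mathrm{poly}}$. Likewise, adding $\tau e^{\mathrm{poly}}I$ to $\bar P$ and $\bar Q$ restores $\bar Q\succeq\bar P^{-1}$.

**Accuracy.** Suppose first that $\mu$ is $s$-stable with $s\le2\Lambda$. By (11), $d(I,\mu)\le5\Lambda$. The proof of Theorem 1 uses the constraints by pairing them with polynomially many positive-semidefinite matrices. These are built from $\mu^{\pm1/2}$, $x_i^{\pm1}$, $Y_i$, $f(\pm Y_i-tI)$, the spectral projections, and the constants $\alpha$, $\lambda$, $K^{\pm1}$. All of them are bounded by $e^{\mathrm{poly}}$.

Each inequality of the proof therefore acquires an additive error of at most $\tau^{1/2}e^{\mathrm{poly}}$. Taking $\log(1/\tau)$ to be a large enough polynomial gives Theorem 1 with $z_0+\gamma^2$ in place of $z_0$. This does not affect Theorem 2 or Corollary 1.

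If $s>2\Lambda$, apply the preceding case to the $2\Lambda$-stable point $I$. By (11), $d_T(I,\mu)\le d(I,\mu)\le3s$. The triangle inequality then gives the same error bounds with a larger $C$. ∎

### B.3 Proof of Proposition 2

The traceless symmetric matrices form a space of dimension $q=k(k+1)/2-1\ge k^2/2$. Let $Y$ be uniform on its sphere of radius $R=\sigma\sqrt q$, and let $X=e^Y$. Then $\mu=I$, and the largest eigenvalue of $\Sigma$ is $\sigma^2$. Replace $j=\lfloor\varepsilon n\rfloor$ observations by $x_*=e^{4R/\sqrt k}I$.

Put $a(p)=k^{-1/2}\log\det p$, which is $1$-Lipschitz for $d$. The derivative of $u\mapsto d^2(e^{u/\sqrt k}p,x)$ at zero is $2\{a(p)-a(x)\}$.

Suppose that a Huber mean $m$ has $d(m,I)\le jR/(3n)$, which is at most $R/6$. Then $m$ differs from every observation, and its first-order condition along scalings reads
$$\sum_{i=1}^n\rho_c'\{d(m,x_i)\}\,\frac{a(x_i)-a(m)}{d(m,x_i)}=0.\tag{12}$$

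For an outlier, the ratio in (12) is at least $23/25$. For a clean observation, $a(x_i)=0$ and $5R/6\le d(m,x_i)\le d(m,x_*)$, so the ratio is at most $2j/(5n)$ in absolute value. The derivative $\rho_c'$ is positive and nondecreasing on $(0,\infty)$. Hence the sum in (12) is at least
$$\rho_c'\{d(m,x_*)\}\,(23j/25-2j/5)>0,$$
a contradiction. Since $j\ge\varepsilon n/2$, we conclude that $d(m,I)>jR/(3n)\ge\varepsilon\sigma k/9$. ∎

### B.4 Proof of Corollary 1

Let $k=\ell+1$ and $\Gamma=\operatorname{diag}(1,-1,\dots,-1)$. Realize $\mathbb H^\ell$ as $\{v:v^T\Gamma v=1,\ v_1>0\}$, and define $\iota(v)=2vv^T-\Gamma$. This map intertwines the Lorentz isometries with congruences. For a unit vector $u\in\mathbb R^\ell$,
$$\iota(\cosh y,\,u\sinh y)=\exp\left\{2y\begin{pmatrix}0&u^T\\u&0\end{pmatrix}\right\}.$$
So $\iota$ is a totally geodesic embedding into $\mathrm{Sym}^+(k)$ whose image contains $I$. On the image, $d=2\sqrt2\,d_H$ and $d_T=2d_H$. The embedded distribution has Fréchet mean $\iota(\mu)$ and rate $2\sqrt2\,r$.

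Run Algorithm 1 on the embedded data, and let $\hat v$ minimize $J\{\iota(v)\}$ over $\mathbb H^\ell$. Since $\iota(v)^{-1}=\Gamma\iota(v)\Gamma$, this amounts to minimizing the positive-definite form $v^T(\Gamma\bar P\Gamma+\bar Q)v$ subject to $v^T\Gamma v=1$. That is a generalized eigenvector problem, which is solved in polynomial time.

On the event in the proof of Theorem 2, we have $J\{\iota(\hat v)\}\le J\{\iota(\mu)\}\le z_0$. Theorem 1 applies to both points and gives
$$d_H(\hat v,\mu)\le\tfrac12\big[d_T\{\iota(\hat v),\hat\mu\}+d_T\{\hat\mu,\iota(\mu)\}\big]\le\min\{\sqrt{z_0},\log(2+z_0)\}\le C(r+\eta).\qquad∎$$

## References

Anstreicher, K. M. (2017). Kronecker product constraints with an application to the two-trust-region subproblem. *SIAM J. Optim.* 27, 368–378.

Bartl, D., Lugosi, G., Oliveira, R. I. and Rico, Z. F. (2025). Robust, sub-Gaussian mean estimators in metric spaces. arXiv:2509.13606.

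Bhatia, R. (2007). *Positive Definite Matrices.* Princeton University Press.

Bousquet, O. (2002). A Bennett concentration inequality and its application to suprema of empirical processes. *C. R. Math.* 334, 495–500.

Depersin, J. and Lecué, G. (2022). Robust sub-Gaussian estimation of a mean vector in nearly linear time. *Ann. Statist.* 50, 511–536.

Diakonikolas, I., Kamath, G., Kane, D., Li, J., Moitra, A. and Stewart, A. (2016). Robust estimators in high dimensions without the computational intractability. *FOCS.*

Diakonikolas, I., Kane, D. M. and Pensia, A. (2020). Outlier robust mean estimation with subgaussian rates via stability. *NeurIPS* 33, 1830–1840.

Eberlein, P. (1996). *Geometry of Nonpositively Curved Manifolds.* University of Chicago Press.

Fawzi, H., Saunderson, J. and Parrilo, P. A. (2019). Semidefinite approximations of the matrix logarithm. *Found. Comput. Math.* 19, 259–296.

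Fletcher, P. T., Venkatasubramanian, S. and Joshi, S. (2009). The geometric median on Riemannian manifolds with application to robust atlas estimation. *NeuroImage* 45, S143–S152.

Gao, C., Lowy, A., Zhou, X. and Wright, S. J. (2024). Optimal rates for robust stochastic convex optimization. arXiv:2412.11003.

Grötschel, M., Lovász, L. and Schrijver, A. (1988). *Geometric Algorithms and Combinatorial Optimization.* Springer.

Hiai, F. and Petz, D. (1991). The proper formula for relative entropy and its asymptotics in quantum probability. *Comm. Math. Phys.* 143, 99–114.

Hopkins, S. B. (2020). Mean estimation with sub-Gaussian rates in polynomial time. *Ann. Statist.* 48, 1193–1213.

Hopkins, S. B. and Li, J. (2018). Mixture models, robustness, and sum of squares proofs. *STOC.*

Huber, P. J. (1964). Robust estimation of a location parameter. *Ann. Math. Statist.* 35, 73–101.

Kim, J., Park, J. and Bhattacharya, A. (2025). Robust estimation in metric spaces: achieving exponential concentration with a Fréchet median. *AISTATS*, PMLR 258, 4222–4230.

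Kothari, P. K., Steinhardt, J. and Steurer, D. (2018). Robust moment estimation and improved clustering via sum of squares. *STOC.*

Lai, K. A., Rao, A. B. and Vempala, S. (2016). Agnostic estimation of mean and covariance. *FOCS.*

Ledoux, M. and Talagrand, M. (1991). *Probability in Banach Spaces.* Springer.

Lee, J. and Jung, S. (2024). Huber means on Riemannian manifolds. arXiv:2407.15764.

Lin, L., Lazar, D., Sarpabayeva, B. and Dunson, D. B. (2020). Robust optimization and inference on manifolds. arXiv:2006.06843.

Lugosi, G. and Mendelson, S. (2019). Sub-Gaussian estimators of the mean of a random vector. *Ann. Statist.* 47, 783–794.

Lugosi, G. and Mendelson, S. (2021). Robust multivariate mean estimation: the optimality of trimmed mean. *Ann. Statist.* 49, 393–410.

Prasad, A., Suggala, A. S., Balakrishnan, S. and Ravikumar, P. (2020). Robust estimation via robust gradient estimation. *J. R. Stat. Soc. B* 82, 601–627.

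Qiu, R., Yao, Y. and Yu, Z. (2026). Moving cut loci and Gaussian fluctuations of intrinsic Huber means on compact Riemannian manifolds. arXiv:2611.15177.

Schötz, C. (2025). Transformed Fréchet means for robust estimation in Hadamard spaces. arXiv:2511.06933.

Yun, H. and Park, B. U. (2023). Exponential concentration for geometric-median-of-means in non-positive curvature spaces. *Bernoulli* 29(4).
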